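\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label=\roman*., ref=\roman*}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{qn}[teo]{Question}
\newtheorem{ejm}[teo]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\U}{\mathsf U}
\newcommand{\bc}{\mathbf c}
\newcommand{\Harm}{\mathrm{Harm}}
\newcommand{\lead}{\operatorname{lead}}

\title{A converse to Witte Morris' theorem for actions on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The actions on the line of a finitely generated group $G$ are encoded by a flow on a compact space $\Harm(G)$. Witte Morris' theorem says that when $G$ is amenable, every minimal set of this flow is a fixed point. We show that, up to subflows and factors, amenability imposes no other restriction. There is a single three-generated (locally solvable)-by-$\Z^2$ group $\U$ such that every compact metrizable flow whose minimal sets are fixed points is a factor of a subflow of $\Harm(\U)$. We also determine which stopped suspension flows, and which one-dimensional flows with finitely many fixed points, embed in $\Harm(G)$ for some amenable $G$. All of them embed in $\Harm(\U)$.
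\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
To a finitely generated group $G$, the work of Deroin, Kleptsyn, Navas and Parwani \cite{DKNP} attaches a compact space $\Harm(G)$ with a flow $\Psi$, called the \emph{space of harmonic actions} or \emph{Deroin space} of $G$. Its orbits are the semiconjugacy classes of actions of $G$ on $\R$ without global fixed points, and its fixed points are the actions by translations. One would like to know how the algebra of $G$ constrains this flow.

For general groups a wide range of behaviours occurs. Brum, Matte Bon, Rivas and Triestino \cite{BMRTreal} realise as $\Harm(G)$ every one-dimensional expansive flow without fixed points that is freely reversible and topologically free. For amenable groups none of these flows can appear, even as a subflow. The reason is Witte Morris' theorem \cite{WM}, in the following dynamical form which goes back to Deroin \cite{Deroin}.

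\begin{teo}[{see \cite[Remark 3.11]{BMRTreal} and \cite[Subsection 2.4]{BGM}}]\label{teo:WM}
If $G$ is finitely generated and amenable, then every minimal set of $(\Harm(G),\Psi)$ is a fixed point.
\end{teo}

Brum, Gilabert Vio and Matte Bon \cite{BGM} ask whether more is true. They study the class $\cC$ of groups for which conjugacy of minimal actions on the line is a smooth Borel equivalence relation. A finitely generated group is in $\cC$ exactly when all recurrent points of $\Psi$ are periodic \cite[Corollary 14.4.2]{BMRT}. They prove this for virtually solvable groups and for groups of piecewise projective homeomorphisms, and ask whether it holds for all amenable, or all elementary amenable, finitely generated groups. They also construct a group outside $\cC$ that is amenable if and only if Thompson's group $F$ is. Since $F$ has now been shown to be non-amenable \cite{OpenAI,KL}, that group does not decide the question.

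Here we consider the general problem behind it: \emph{which dynamics can occur in the space of harmonic actions of an amenable group?}

\subsection{Main results}
Let $A=\langle b,t\rangle\cong\Z^2$, with word length $|\cdot|$. In $A*\langle a\rangle$, let $N_k$ be the subgroup generated by the elements $\alpha a\alpha^{-1}$ with $\alpha\in A$ and $|\alpha|\le k$. We define
\begin{equation}\label{eq:U}
\U=\big\langle\, a,b,t \;\big|\; [b,t]=1,\ N_k \text{ is solvable of derived length}\le(2k+1)^3 \text{ for all }k\ge0\,\big\rangle .
\end{equation}
The normal closure of $a$ is the increasing union of the images of the $N_k$, and the quotient by it is $A$. So $\U$ is (locally solvable)-by-$\Z^2$, and in particular elementary amenable.

All our flows are on non-empty compact metrizable spaces. Since $\Psi$ is canonical only up to a change of time, factor maps and embeddings are allowed to reparametrise orbits (see Subsection \ref{sub:flows}).

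\begin{thmA}\label{teo:A}
For a flow $(Y,\Phi)$, the following are equivalent.
\begin{enumerate}
\item\label{A1} Every minimal set of $\Phi$ is a fixed point.
\item\label{A2} $(Y,\Phi)$ is a factor of a subflow of $\Harm(G)$ for some finitely generated amenable group $G$.
\item\label{A3} $(Y,\Phi)$ is a factor of a subflow of $\Harm(\U)$.
\end{enumerate}
\end{thmA}

Thus Theorem \ref{teo:WM} is optimal in a strong sense. If a property of flows passes to subflows and factors and holds for $\Harm(G)$ whenever $G$ is amenable, then it holds for every flow that satisfies the conclusion of Theorem \ref{teo:WM}. Restricting to elementary amenable groups, or to the single group $\U$, gains nothing.

\begin{ejm}
Take any minimal flow, such as an irrational flow on a torus or the horocycle flow of a closed hyperbolic surface, and slow it down so that it stops at one point. The result satisfies \eqref{A1}, so it is a factor of a subflow of $\Harm(\U)$.
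\end{ejm}

Factors cannot be avoided in Theorem \ref{teo:A}. Indeed the fixed set of $\Harm(G)$ is a finite-dimensional sphere, while \eqref{A1} holds for the trivial flow on the Hilbert cube. For two classes of one-dimensional flows, however, we obtain embeddings.

\begin{thmA}\label{teo:B}
Let $T$ be a homeomorphism of a zero-dimensional compact metrizable space $X$, and let $Z\subseteq X$ be closed. The suspension flow of $T$ stopped at $Z$ embeds in $\Harm(G)$ for some finitely generated amenable $G$ if and only if $Z$ meets every non-empty closed $T$-invariant set. In that case it embeds in $\Harm(\U)$.
\end{thmA}

\begin{thmA}\label{teo:C}
Let $(Y,\Phi)$ be a flow with finitely many fixed points, with $\dim Y\le1$. It embeds in $\Harm(G)$ for some finitely generated amenable $G$ if and only if it has no minimal set other than its fixed points. In that case it embeds in $\Harm(\U)$.
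\end{thmA}

No expansivity is assumed in either theorem. One special case answers both parts of the question in \cite{BGM}.

\begin{cor}\label{cor:C}
The elementary amenable group $\U$ does not belong to $\cC$.
\end{cor}

The stability results of \cite{BGM} show that ``locally solvable'' could not be replaced here by ``solvable'' or by ``locally nilpotent''. Unlike \cite{BMRTreal}, we construct subflows and do not compute the whole space of harmonic actions. We also leave the following open.

\begin{qn}\
\begin{enumerate}
\item Does every flow whose minimal sets are fixed points, and whose fixed set is finite-dimensional, embed in $\Harm(G)$ for some amenable $G$?
\item Does Theorem \ref{teo:A} hold with a finitely presented amenable group in place of $\U$?
\end{enumerate}
\end{qn}

\subsection{On proofs}
The usual way to build a group from a flow is to use homeomorphisms supported in overlapping flow boxes. This produces copies of $F$. We replace such homeomorphisms by automorphisms $\lambda_{p,q}$, called \emph{lamps}, of a blow-up of the line. Seen from the line, $\lambda_{p,q}$ collapses the interval $(p,q)$ to $q$ and moves nothing outside $[p,q]$. Lamps over disjoint intervals commute, and any $n$ lamps generate a solvable group of derived length at most $n$, however their intervals overlap.

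We let $A$ act by translations on a sequence of copies of $\R$, and we let $a$ act as a product of lamps. An orbit of the given flow is recorded in the translation numbers or in the lengths of the intervals. The hypothesis on minimal sets lets us place long gaps between the lamps at a prescribed frequency. This bounds the derived length of $N_k$ independently of the flow.

Several ingredients have precedents. Two consecutive lamps generate Plante's action of $\Z\wr\Z$ \cite{Plante}, whose lexicographic description and extension to other wreath products are in \cite[Example 8.1.8]{BMRT} and \cite{BMRTsolv}. The group generated by all lamps is reminiscent of McLain's groups \cite{McLain}. Presentations like \eqref{eq:U}, with nilpotency in place of solvability, were used by Olshanskii, Osin and Sapir \cite{OOS}. The idea of obtaining recurrence by fixing a point of a minimal suspension comes from the proof of \cite[Theorem C]{BGM}.

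\subsection{Organization of the article}
Section \ref{sec:prelim} recalls what we need on flows and harmonic actions. Section \ref{sec:lamps} constructs the lamps, and Section \ref{sec:config} uses them to produce actions of $\U$. Section \ref{sec:stopped} proves Theorems \ref{teo:B} and \ref{teo:A} and Corollary \ref{cor:C}. Section \ref{sec:dim1} proves Theorem \ref{teo:C}.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Conventions}
Actions on ordered sets preserve the order, and \emph{increasing} means strictly increasing. An action on $\R$ is \emph{irreducible} if it has no global fixed point. A \emph{semiconjugacy} is a non-decreasing equivariant map $\R\to\R$. Between minimal actions it is automatically a homeomorphism.

\subsection{Flows}\label{sub:flows}
A \emph{subflow} is a non-empty closed invariant set. A \emph{factor map} from $(Y',\Phi')$ to $(Y,\Phi)$ is a continuous surjection $f\colon Y'\to Y$ such that for each $y\in Y'$ there is an increasing homeomorphism $\sigma$ of $\R$ with $\sigma(0)=0$ and
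\[
f(\Phi'^s(y))=\Phi^{\sigma(s)}(f(y))\qquad\text{for all } s\in\R.
\]
A bijective factor map is a \emph{flow equivalence}, and an \emph{embedding} is a flow equivalence onto a subflow.

The condition that all minimal sets be fixed points passes to subflows. It also passes to factors, because the preimage of a minimal set contains a minimal set. So Theorem \ref{teo:WM} gives the implication \eqref{A2}$\Rightarrow$\eqref{A1} of Theorem \ref{teo:A}, and the ``only if'' part of Theorem \ref{teo:C}.

The \emph{suspension} of a homeomorphism $T$ of $X$ is
\[
\Sigma=\big(X\times[-\tfrac12,\tfrac12]\big)\big/\big((x,\tfrac12)\sim(Tx,-\tfrac12)\big),
\]
with the flow that increases the second coordinate at unit speed. Let $Z\subseteq X$ be closed. The suspension flow \emph{stopped at $Z$} is a flow on $\Sigma$ that fixes the points of $Z\times\{0\}$, and whose other orbits are the oriented arcs that remain when these points are removed from the orbits of the suspension flow. It is unique up to flow equivalence. Such flows are also called singular suspensions, see \cite{RR}. A non-empty closed $T$-invariant set missing $Z$ gives a subflow without fixed points, so the ``only if'' part of Theorem \ref{teo:B} also follows from Theorem \ref{teo:WM}.

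\subsection{The space of harmonic actions}
Let $G$ be finitely generated. We give the set of its actions on $\R$ the topology of locally uniform convergence of each element. As in \cite{BMRTreal}, we put
\[
\Psi^s(\psi)(g).y=\psi(g).(y+s)-s .
\]
The convention in \cite{BGM} has the opposite sign, which does not affect our statements.

\begin{teo}[{\cite[Theorem 8.5]{DKNP}, \cite[Chapter 14]{BMRT}; see \cite[Subsection 2.3]{BGM}}]\label{teo:harm}
There is a compact $\Psi$-invariant set $\Harm(G)$ of irreducible actions of $G$ with the following properties.
\begin{enumerate}
\item Each element of $\Harm(G)$ is minimal, or is an action by a cyclic group of translations.
\item The elements of $\Harm(G)$ semiconjugate to a given irreducible action form exactly one $\Psi$-orbit. This orbit is a fixed point if and only if the action is semiconjugate to an action by translations.
\item Two elements of $\Harm(G)$ that are conjugate by an increasing homeomorphism fixing $0$ are equal.
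\end{enumerate}
\end{teo}

By compactness and invariance, for each $g\in G$ the displacement $|\psi(g).y-y|$ is bounded uniformly in $\psi\in\Harm(G)$ and $y\in\R$. All our continuity statements will come from the following criterion.

\begin{lema}\label{lema:conv}
Let $\psi,\psi_1,\psi_2,\ldots\in\Harm(G)$. Suppose that whenever $\psi(g).0>0$, we have $\psi_n(g).0\ge0$ for all large $n$. Then $\psi_n\to\psi$.
\end{lema}

\begin{proof}
Let $\psi'$ be a limit point of the sequence. By compactness it suffices to show that $\psi'=\psi$. The hypothesis gives
\[
\psi(g).0<\psi(g').0\ \Longrightarrow\ \psi'(g).0\le\psi'(g').0 .
\]
Hence $f(y)=\sup\{\psi'(g).0:\psi(g).0<y\}$ is finite and defines a semiconjugacy from $\psi$ to $\psi'$. So $\psi$ and $\psi'$ lie in one $\Psi$-orbit, and we are done if this orbit is a fixed point. Otherwise both actions are minimal and $f$ is a homeomorphism. As $f(0)\le0$ and $f(y)\ge0$ for $y>0$, we have $f(0)=0$. Thus $\psi'=\psi$.
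\end{proof}

\section{Lamps over an ordered set}\label{sec:lamps}

In this section we blow up an arbitrary totally ordered set and construct the lamps.

\subsection{The construction}
For a totally ordered set $E$, let $\Z[E]$ be the free abelian group with basis $\{[e]:e\in E\}$. If $\xi\in\Z[E]$ is non-zero, let $\lead\xi$ be the largest element of its support. We order $\Z[E]$ by declaring $\xi>0$ when the coefficient of $\lead\xi$ is positive. Then $e\mapsto[e]$ is increasing, and $\lead$ is non-decreasing on positive elements. An increasing map $E\to E'$ extends linearly to an increasing map that commutes with $\lead$.

For a finite totally ordered set $P$, write $P'=P\setminus\{\min P\}$. Define recursively
\[
L(\varnothing)=\varnothing,\qquad L(P)=\Z[L(P')].
\]
An increasing map $f\colon P\to Q$ induces an increasing map $L(f)\colon L(P)\to L(Q)$, as follows.
\begin{itemize}
\item If $f(P)\subseteq Q'$, compose $L(P)\to L(Q')$ with $\xi\mapsto[\xi]$.
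\item If $f(\min P)=\min Q$, extend $L(P')\to L(Q')$ linearly.
\end{itemize}
An induction on the size of the target shows that this respects composition. We use it to regard $L(P)$ as a subset of $L(Q)$ when $P\subseteq Q$. The set $L(\{p\})$ has a single element, denoted by $0_p$.

Next define $\pi\colon L(P)\to P$ recursively by
\[
\pi(\xi)=\begin{cases}\min P&\text{if }\xi\le0,\\ \pi(\lead\xi)&\text{if }\xi>0.\end{cases}
\]
This map is non-decreasing, and $\pi(0_p)=p$. Finally, for $p<q$ in $P$, define the \emph{lamp} $\lambda_{p,q}$, an automorphism of the ordered set $L(P)$.
\begin{itemize}
\item If $p=\min P$, it is the translation $\xi\mapsto\xi+[0_q]$.
\item Otherwise, it is the linear extension of the lamp $\lambda_{p,q}$ of $L(P')$.
\end{itemize}
Checking the two cases in the definition of $L(f)$ gives, by induction,
\begin{equation}\label{eq:natural}
\pi\circ L(f)=f\circ\pi,\qquad L(f)(0_p)=0_{f(p)},\qquad L(f)\circ\lambda_{p,q}=\lambda_{f(p),f(q)}\circ L(f).
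\end{equation}

For an arbitrary totally ordered set $\Omega$, let $L(\Omega)$ be the direct limit of the $L(P)$ over the finite subsets $P\subseteq\Omega$. By \eqref{eq:natural}, the map $\pi$, the points $0_p$ and the lamps are defined on $L(\Omega)$. Every automorphism $f$ of $\Omega$ acts on $L(\Omega)$, and \eqref{eq:natural} still holds.

\subsection{Properties of lamps}

\begin{prop}\label{prop:lamps}
Let $p<q$ in $\Omega$ and $\xi\in L(\Omega)$.
\begin{enumerate}
\item\label{L1} If $\pi(\xi)\notin[p,q]$, then $\pi(\lambda_{p,q}^{\pm1}\xi)=\pi(\xi)$. If $p<\pi(\xi)<q$, then $\pi(\lambda_{p,q}\xi)=q$ and $\pi(\lambda_{p,q}^{-1}\xi)=p$.
\item\label{L2} The lamp $\lambda_{p,q}$ fixes $0_o$ for every $o<p$. It commutes with $\lambda_{p',q'}$ whenever $q<p'$.
\item\label{L3} A group generated by $n$ lamps is solvable of derived length at most $n$.
\item\label{L4} Let $c\in\Omega$, and let $w$ be in the group generated by the lamps whose upper endpoint is at most $c$. If $\xi,\xi'\in L(\{o\in\Omega:o>c\})$ are distinct, then $w\xi$ lies strictly on the same side of $\xi'$ as $\xi$ does.
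\end{enumerate}
\end{prop}

\begin{proof}
It is enough to prove each statement in $L(P)$ for $P$ finite. We use induction on $|P|$.

\eqref{L1} Suppose that $p=\min P$. If $\pi(\xi)>q$, then $\xi>0$ and $\lead\xi>0_q$, so adding $\pm[0_q]$ does not change the leading term. If $p<\pi(\xi)<q$, then $\lead\xi<0_q$, so the leading term of $\xi\pm[0_q]$ is $\pm[0_q]$. If $p\ne\min P$, the lamp preserves signs and commutes with $\lead$, and the inductive hypothesis applies.

\eqref{L2} In $L(\{o,p,q\})$ the lamp is linear and $0_o$ is the zero element, which gives the first claim. For the second, suppose that $p=\min P$. Then $\lambda_{p',q'}$ is linear and fixes $[0_q]$, so it commutes with the translation by $[0_q]$. If $p\neq\min P$, both lamps are linear extensions and the inductive hypothesis applies.

\eqref{L3} The group acts by affine maps of $\Z[L(P')]$. Its linear part is isomorphic to the group generated on $L(P')$ by those of the given lamps whose lower endpoint is not $\min P$. The kernel of the linear part is abelian, and it is trivial if no lamp has been discarded.

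\eqref{L4} Let $P_c=\{o\in P:o>c\}$. Define $\rho\colon\pi^{-1}(P_c)\to L(P_c)$ recursively: it is the identity if $P=P_c$, and $\rho(\xi)=\rho(\lead\xi)$ otherwise. In the second case $\xi>0$, because $\pi(\xi)\neq\min P$. The map $\rho$ is non-decreasing and is the identity on $L(P_c)$.

Let $q\le c$. By \eqref{L1}, $\lambda_{p,q}$ preserves the domain of $\rho$. We claim that $\rho\circ\lambda_{p,q}=\rho$. If $p=\min P$, the lamp does not change leading terms on this domain. Otherwise it commutes with $\lead$, and the claim follows by induction. Hence $\rho(w\xi)=\xi$ while $\rho(\xi')=\xi'$, and we conclude because $\rho$ is non-decreasing.
\end{proof}

Note that by \eqref{L1}, the lamp $\lambda_{p,q}$ preserves $\pi^{-1}([p,q])$.

\section{Actions of $\U$ from configurations}\label{sec:config}

In this section we attach an element of $\Harm(\U)$ to every sufficiently sparse arrangement of lamps. We then show that it remembers the arrangement and depends continuously on it.

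\subsection{Configurations}
A \emph{slope} is an irrational number $\theta\in(0,1)$. It defines a homomorphism $\chi_\theta\colon\U\to\R$ by
\[
\chi_\theta(a)=0,\qquad \chi_\theta(b)=\theta,\qquad \chi_\theta(t)=1 .
\]
On $A$ it is injective, has dense image and satisfies $|\chi_\theta(\alpha)|\le|\alpha|$. Let $\eta_\theta\in\Harm(\U)$ be the fixed point of $\Psi$ conjugate to the action by translations through $\chi_\theta$. The map $\theta\mapsto\eta_\theta$ is injective, and it is continuous by Lemma \ref{lema:conv}.

\begin{defn}\label{def:config}
A \emph{configuration} $\bc$ consists of the following data.
\begin{itemize}
\item A lexicographically ordered set $\Omega=K\times\R$, where $K$ is an interval of $\Z$. Each \emph{piece} $\{k\}\times\R$ is given a slope $\theta$, and $A$ acts on it by translations through $\chi_\theta$.
\item A family of intervals $[p_i,q_i]\subseteq\Omega$, called \emph{links}, indexed by an interval $I\subseteq\Z$ containing $0$, with $p_i<q_i<p_{i+1}$.
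\end{itemize}
We require the following.
\begin{enumerate}
\item Each link is either \emph{short}, meaning that it lies in one piece and has length at most $1$, or has its endpoints in consecutive pieces. Any two consecutive pieces are joined by a link.
\item If $i,i+1\in I$, then $q_i$ and $p_{i+1}$ lie in the same piece, and the \emph{gap} $\gamma_i=p_{i+1}-q_i$ is a positive integer.
\item\label{sparse} For every $n\ge1$, among any $n$ consecutive gaps there is one that is at least $n$.
\end{enumerate}
An \emph{isomorphism} of configurations is an increasing bijection that sends each piece by a translation onto a piece of the same slope, and sends links onto links. It may shift their indices.
\end{defn}

Fix a configuration. For a finite interval $J\subseteq I$, let $\varphi_J$ be the action of $A*\langle a\rangle$ on $L(\Omega)$ in which $A$ acts through its action on $\Omega$, and
\[
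\varphi_J(a)=\prod_{i\in J}\lambda_{p_i,q_i}.
\]
The factors commute by Proposition \ref{prop:lamps}~\eqref{L2}. By \eqref{eq:natural} we have $\varphi_J(\alpha a\alpha^{-1})=\prod_{i\in J}\lambda_{\alpha p_i,\alpha q_i}$.

Call the lamps $\lambda_{\alpha p_i,\alpha q_i}$ with $|\alpha|\le k$ the \emph{$k$-lamps of index $i$}. If $\gamma_m>2k$ and $i\le m<j$, then
\begin{equation}\label{eq:gap}
\alpha q_i\le t^kq_m<t^{-k}p_{m+1}\le\beta p_j\qquad\text{whenever }|\alpha|,|\beta|\le k .
\end{equation}
So $k$-lamps whose indices are separated by a gap larger than $2k$ commute.

\begin{lema}
Each $\varphi_J$ factors through $\U$.
\end{lema}

\begin{proof}
Cut $J$ at all gaps larger than $2k$. By Definition \ref{def:config}~\eqref{sparse}, each block contains at most $2k+1$ indices, hence carries at most $(2k+1)^3$ $k$-lamps. By Proposition \ref{prop:lamps}~\eqref{L3}, these generate a group of derived length at most $(2k+1)^3$. The groups of different blocks commute, and their product contains $\varphi_J(N_k)$.
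\end{proof}

We now let $J$ exhaust $I$. Say that $J$ is \emph{$k$-isolated} if every gap between an index in $J$ and an adjacent index in $I\setminus J$ is larger than $2k$. By Definition \ref{def:config}~\eqref{sparse}, every finite subset of $I$ lies in a finite $k$-isolated interval. Let $B_k\subseteq\U$ be the set of products $g_0\alpha$, with $g_0$ in the image of $N_k$ and $|\alpha|\le k$. The sets $B_k$ increase and exhaust $\U$.

\begin{lema}\label{lema:local}
Let $J\subseteq J'$ be finite intervals of $I$, with $J$ $k$-isolated. Let $g\in B_k$, and let $o,o'$ be endpoints of links with index in $J$. Put $\xi=\varphi_J(g)0_o$ and $\xi'=\varphi_{J'}(g)0_o$. Then $\pi(\xi')=\pi(\xi)$. If $\xi\ne0_{o'}$, then $\xi'$ lies strictly on the same side of $0_{o'}$ as $\xi$.
\end{lema}

\begin{proof}
Write $g=g_0\alpha$ as above, and $J'=J_-\sqcup J\sqcup J_+$ with $J_-<J<J_+$. By \eqref{eq:gap},
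\[
\varphi_{J'}(g_0)=w_-\,\varphi_J(g_0)\,w_+,
\]
where $w_\pm$ is in the group generated by the $k$-lamps with index in $J_\pm$. By \eqref{eq:gap} and Proposition \ref{prop:lamps}~\eqref{L2}, $w_+$ fixes $0_{\alpha o}$. Hence $\xi'=w_-\xi$, and we are done if $J_-$ is empty.

Otherwise let $c=t^kq_m$, where $m=\max J_-$. The lamps occurring in $w_-$ have upper endpoint at most $c$. The endpoints of the $k$-lamps with index in $J$ are larger than $c$, and so are $\alpha o$ and $o'$. Thus $\xi$ and $0_{o'}$ belong to $L(\{o''\in\Omega:o''>c\})$, and Proposition \ref{prop:lamps}~\eqref{L1} and \eqref{L4} apply.
\end{proof}

Choose finite intervals $J_1\subseteq J_2\subseteq\cdots$ exhausting $I$, with $J_m$ $m$-isolated. The group $\U$ acts through $(\varphi_{J_m})_m$ on sequences in $L(\Omega)$, taken up to eventual equality. Let $\Omega_0$ be the union of the $A$-orbits of the endpoints of the links. It is dense in every piece. For $o\in\Omega_0$, let $\hat o$ be the class of the constant sequence $0_o$, so that $\alpha\hat o=\widehat{\alpha o}$. Let $W$ be the union of the $\U$-orbits of the points $\hat o$.

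By Lemma \ref{lema:local}, the relative position of two sequences representing elements of $W$ is eventually constant, and so is the value of $\pi$. Thus $W$ is a totally ordered $\U$-set, with a non-decreasing $A$-equivariant map $\pi\colon W\to\Omega$ such that $\pi(\hat o)=o$. The same lemma shows that for $g\in B_k$,
\begin{equation}\label{eq:witness}
g\hat q_0>\hat q_0\iff \varphi_J(g)0_{q_0}>0_{q_0}\ \text{ for some finite $k$-isolated interval }J\ni0 .
\end{equation}
Since the links are disjoint, Proposition \ref{prop:lamps}~\eqref{L1} gives the following for $w\in W$.
\begin{itemize}
\item[$(*)$] The points $\pi(w)$ and $\pi(a^{\pm1}w)$ are equal or lie in the same link. If $p_i<\pi(w)<q_i$, then $\pi(aw)=q_i$ and $\pi(a^{-1}w)=p_i$.
\end{itemize}

\subsection{The harmonic action of a configuration}
Let $\overline\Omega$ be obtained from $\Omega$ by inserting one point between any two consecutive pieces. As an ordered set it is isomorphic to $\R$. We let $A$ fix the inserted points, and we regard links as intervals of $\overline\Omega$. Fix $C>0$ that bounds the displacement of $a^{\pm1}$ and $t^{\pm1}$ in all actions in $\Harm(\U)$.

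\begin{prop}\label{prop:psi}
There is a unique $\psi=\psi_\bc\in\Harm(\U)$ that admits a non-decreasing equivariant map $h\colon W\to\R$ with $h(\hat q_0)=0$. It does not depend on the choice of the $J_m$, and it is minimal. There is a continuous, non-decreasing, $A$-equivariant surjection $\kappa\colon\R\to\overline\Omega$ with $\kappa\circ h=\pi$, and the following hold.
\begin{enumerate}
\item\label{K1} The points $\kappa(y)$ and $\kappa(\psi(a^{\pm1}).y)$ are equal or lie in the same link. If $p_i<\kappa(y)<q_i$, then $\kappa(\psi(a).y)=q_i$.
\item\label{K2} The connected components of the support of $\psi(A)$ are the preimages of the pieces under $\kappa$.
\item\label{K3} We have $h(\hat q_i)\le h(\hat p_i)+3C$. Moreover, for $m\in\N$,
\[
y\ge h(\hat q_i)+mC\ \Rightarrow\ \kappa(y)\ge t^mq_i,\qquad
y\le h(\hat q_i)-(m+3)C\ \Rightarrow\ \kappa(y)\le t^{-m}p_i .
\]
\end{enumerate}
\end{prop}

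\begin{proof}
The group $A$ has dense orbits in each piece, and by $(*)$ the elements $a^{\pm1}$ allow us to pass to adjacent pieces. So every $\U$-orbit in $W$ has dense image in $\Omega$, and is therefore unbounded in both directions.

The dynamical realization of one orbit $O\subseteq W$ (see \cite[Theorem 6.8]{Ghys} or \cite[Subsection 8.1]{BGM}) is an irreducible action on $\R$. Composing with a semiconjugacy, we get $\psi\in\Harm(\U)$ and a non-decreasing equivariant map $h_0\colon O\to\R$. Put
\[
h(w)=\sup\{h_0(v):v\in O,\ v\le w\}.
\]
This map is non-decreasing and equivariant. After moving $\psi$ along its $\Psi$-orbit, we may assume that $h(\hat q_0)=0$. For any such pair $(\psi,h)$,
\begin{equation}\label{eq:sandwich}
\psi(g).0>0\ \Longrightarrow\ g\hat q_0>\hat q_0\ \Longrightarrow\ \psi(g).0\ge0 .
\end{equation}
Uniqueness of $\psi$ follows from Lemma \ref{lema:conv} applied to a constant sequence. Independence of the $J_m$ follows in the same way, using \eqref{eq:witness}.

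We claim that $\pi(w)<\pi(w')$ implies $h(w)<h(w')$. If not, $h$ is constant on an interval $[\hat o,\hat o']$, where $o<o'$ lie in one piece $R$. It is then constant on each $A$-translate of this interval. These translates overlap and cover $\pi^{-1}(R)$, so $h$ takes a single value $y$ on $\pi^{-1}(R)$. The point $y$ is fixed by $A$. It is also fixed by $a$, by $(*)$ applied to a point of $R\cap\Omega_0$ outside all links. This contradicts irreducibility and proves the claim.

In particular $\psi$ is faithful on $A\cong\Z^2$. So $\psi$ is minimal and $h(W)$ is dense. By the claim, $h(w)\mapsto\pi(w)$ is a well-defined non-decreasing map from a dense subset of $\R$ onto a dense subset of $\overline\Omega$. Its continuous extension is $\kappa$.

Item \eqref{K1} follows from $(*)$ by continuity, since the family of links is locally finite in $\overline\Omega$. The preimage of an inserted point is an interval that misses $h(W)$, so it is a single point, fixed by $A$. This gives \eqref{K2}.

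For \eqref{K3}, we have $t^2\hat p_i>\hat q_i$ if the link is short, and $tat\,\hat p_i>\hat q_i$ otherwise. This gives the first inequality. The others follow from it, because $h(t^m\hat q_i)\le h(\hat q_i)+mC$ and $h(t^{-m}\hat p_i)\ge h(\hat p_i)-mC$.
\end{proof}

\begin{lema}\label{lema:rigid}
If $\psi_\bc$ and $\psi_{\bc'}$ lie in the same $\Psi$-orbit, then $\bc$ and $\bc'$ are isomorphic. If $\bc$ has no non-trivial automorphism, then $\Psi^s(\psi_\bc)\ne\psi_\bc$ for all $s\ne0$.
\end{lema}

\begin{proof}
Let $f$ be an increasing homeomorphism conjugating $\psi=\psi_\bc$ to $\psi_{\bc'}$. By Proposition \ref{prop:psi}~\eqref{K2}, it induces an increasing bijection between the pieces of $\bc$ and those of $\bc'$.

Let $V$ be the preimage of a piece of slope $\theta$. An element $\alpha\in A$ moves the points of $V$ to the right if and only if $\chi_\theta(\alpha)>0$, and this determines $\theta$. Moreover, for $y_0,y\in V$,
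\[
\kappa(y)-\kappa(y_0)=\sup\{\chi_\theta(\alpha):\alpha\in A,\ \psi(\alpha).y_0\le y\}.
\]
Hence $\kappa'\circ f=\bar f\circ\kappa$, where $\bar f$ sends each piece by a translation onto a piece of the same slope.

Suppose that $\kappa(y)$ is not an endpoint of a link. By Proposition \ref{prop:psi}~\eqref{K1}, it lies in a link if and only if $\kappa(\psi(a).y)>\kappa(y)$. So $\bar f$ sends links onto links, and it is an isomorphism.

Finally, if $\Psi^s(\psi_\bc)=\psi_\bc$, take $f(y)=y+s$. When $\bar f$ is the identity, the non-decreasing surjection $\kappa$ satisfies $\kappa(y+s)=\kappa(y)$ for all $y$. This forces $s=0$.
\end{proof}

\subsection{Continuity}
We write $\bc_n\to\bc$ if the following holds for every $k$ and every finite interval $J\ni0$ that is $k$-isolated for $\bc$. For all large $n$, the interval $J$ is a $k$-isolated set of indices of $\bc_n$, and the points
\begin{equation}\label{eq:window}
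\alpha p_i,\quad \alpha q_i\qquad(i\in J,\ |\alpha|\le k)
\end{equation}
satisfy the same equalities and inequalities in $\bc_n$ as in $\bc$.

\begin{lema}\label{lema:cont}
If $\bc_n\to\bc$, then $\psi_{\bc_n}\to\psi_\bc$.
\end{lema}

\begin{proof}
Let $g=g_0\alpha\in B_k$ satisfy $\psi_\bc(g).0>0$. By \eqref{eq:sandwich} and \eqref{eq:witness}, we have $\varphi_J(g_0)0_{\alpha q_0}>0_{q_0}$ for some $k$-isolated $J\ni0$. This inequality takes place in $L(P)$, where $P$ is the set of points \eqref{eq:window}, and it only involves lamps with endpoints in $P$. By \eqref{eq:natural} it also holds for $\bc_n$ when $n$ is large. Using \eqref{eq:witness} and \eqref{eq:sandwich} again, we get $\psi_{\bc_n}(g).0\ge0$. Now apply Lemma \ref{lema:conv}.
\end{proof}

If $1\in I$, let $\bc^+$ be the configuration obtained by lowering all indices by one, and put $\tau(\bc)=h(\hat q_1)$. Since $\hat p_1=t^{\gamma_0}\hat q_0$, Proposition \ref{prop:psi} gives
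\begin{equation}\label{eq:tau}
\psi_{\bc^+}=\Psi^{\tau(\bc)}(\psi_\bc),\qquad 0<\tau(\bc)\le(\gamma_0+3)C .
\end{equation}

\begin{lema}\label{lema:tau}
Suppose that $\bc_n\to\bc$ and $\bc_n^+\to\bc^+$, that the gaps $\gamma_0$ of the $\bc_n$ are bounded, and that $\bc$ has no non-trivial automorphism. Then $\tau(\bc_n)\to\tau(\bc)$.
\end{lema}

\begin{proof}
By \eqref{eq:tau} the sequence is bounded. By Lemma \ref{lema:cont}, each of its limit points $s$ satisfies $\Psi^s(\psi_\bc)=\psi_{\bc^+}$. Lemma \ref{lema:rigid} then gives $s=\tau(\bc)$.
\end{proof}

The last lemma describes convergence to a fixed point.

\begin{lema}\label{lema:fixed}
Let $\bc_n$ be configurations with associated maps $\kappa_n$, and let $y_n\in\R$. Suppose that $\kappa_n(y_n)$ lies in a piece whose slope $\theta_n$ tends to a slope $\theta$. Suppose also that for some $r_n\to\infty$, every link that meets the $r_n$-neighbourhood of $\kappa_n(y_n)$ in this piece is short and has length at most $1/r_n$. Then $\Psi^{y_n}(\psi_{\bc_n})\to\eta_\theta$.
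\end{lema}

\begin{proof}
Let $g\in\U$ satisfy $\chi_\theta(g)>0$. Write it as a word of length $m$ in $a^{\pm1},b^{\pm1},t^{\pm1}$, and apply the letters to $y_n$ one at a time. Assume that $r_n>m$. A letter $\alpha\in A$ changes the value of $\kappa_n$ by $\chi_{\theta_n}(\alpha)$. By Proposition \ref{prop:psi}~\eqref{K1}, a letter $a^{\pm1}$ changes it by at most $1/r_n$. In particular we never leave the $r_n$-neighbourhood, and
\[
\big|\kappa_n(\psi_{\bc_n}(g).y_n)-\kappa_n(y_n)-\chi_{\theta_n}(g)\big|\le m/r_n .
\]
Hence $\psi_{\bc_n}(g).y_n>y_n$ for large $n$, and Lemma \ref{lema:conv} applies.
\end{proof}

\section{Stopped suspensions and universality}\label{sec:stopped}

The following lemma turns the hypothesis on minimal sets into the sparseness required of a configuration. Its conclusion does not depend on how slowly the orbits return near $Z$. This is why a single group suffices.

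\begin{lema}\label{lema:ell}
Let $T$ be a homeomorphism of a zero-dimensional compact metrizable space $X$. Let $Z\subseteq X$ be a closed set that meets every non-empty closed invariant set. Then there is a continuous map $\ell\colon X\to\{1,2,\dots,\infty\}$ with $\ell^{-1}(\infty)=Z$, such that
\[
\max_{0\le j<n}\ell(T^jx)\ge n\qquad\text{for all }x\in X\text{ and }n\ge1 .
\]
\end{lema}

\begin{proof}
Choose clopen sets $X=V_0\supseteq V_1\supseteq\cdots$ with intersection $Z$. Every $\omega$-limit set meets $Z$, so every forward orbit enters $V_m$. By compactness there are integers $1=n_0<n_1<\cdots$ such that any $n_m$ consecutive points of an orbit include a point of $V_m$. Put $\ell=n_{m+1}$ on $V_m\setminus V_{m+1}$, and $\ell=\infty$ on $Z$. If $n_m\le n<n_{m+1}$, then any $n$ consecutive points of an orbit include a point of $V_m$, where $\ell\ge n_{m+1}>n$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:B}}
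Assume that $Z$ meets every non-empty closed invariant set, and let $\ell$ be given by Lemma \ref{lema:ell}. Since $X$ is zero-dimensional, there is a continuous injection $\theta$ from $X$ into the set of slopes.

\subsubsection*{The configurations}
For $x\in X$, let $K(x)$ be the interval of $\Z$ that runs from the last $k\le0$ with $T^kx\in Z$ to the first $k\ge1$ with $T^kx\in Z$. It is unbounded on a side where no such $k$ exists. Define a configuration $\bc_x$ as follows.
\begin{itemize}
\item The pieces are indexed by $K(x)$, and piece $k$ has slope $\theta(T^kx)$.
\item The links are indexed by $I(x)=\{i:i,i+1\in K(x)\}$, and link $i$ joins piece $i$ to piece $i+1$.
\item When $i,i+1\in I(x)$, the gap is $\gamma_i=\ell(T^{i+1}x)$, which is finite.
\end{itemize}
This determines $\bc_x$ up to an index-preserving isomorphism. Write $\psi_x=\psi_{\bc_x}$.

If $x_n\to x$, then $\bc_{x_n}\to\bc_x$. Indeed, fix $k$ and a $k$-isolated $J$. Each gap of $\bc_x$ is eventually equal to the corresponding gap of $\bc_{x_n}$. A gap of $\bc_{x_n}$ adjacent to $J$ that has no counterpart in $\bc_x$ tends to infinity. Finally, two of the points \eqref{eq:window} in the same piece differ by $\chi_\vartheta(\beta)$, where $\vartheta$ is the slope of the piece and $\beta\in A$ is eventually constant. The sign of this number is locally constant in $\vartheta$, because slopes are irrational. By Lemma \ref{lema:cont}, the map $x\mapsto\psi_x$ is continuous on $X$.

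Suppose that an isomorphism $\bc_{x'}\to\bc_x$ sends link $0$ to link $i\in I(x)$. Comparing slopes gives $x'=T^ix$. If $x'=x$ and $i\ne0$, then $I(x)$ is invariant under a non-trivial shift, so $I(x)=\Z$. Then $x$ has a periodic orbit that misses $Z$, which is excluded. Hence an automorphism of $\bc_x$ fixes every link. As every piece contains an endpoint of a link, the automorphism is trivial.

\subsubsection*{Transit times}
For $x\notin Z$ we have $\bc_x=(\bc_{T^{-1}x})^+$. Put $\tau(x)=\tau(\bc_{T^{-1}x})$, so that
\[
\psi_x=\Psi^{\tau(x)}(\psi_{T^{-1}x}).
\]
By Lemma \ref{lema:tau}, $\tau$ is continuous on $X\setminus Z$.

We claim that $\tau(x_n)\to\infty$ when $x_n\notin Z$ and $x_n\to z\in Z$. In $\bc_{T^{-1}x_n}$ we have $t^m\hat q_0<\hat q_1$ for all $m$, so $\tau(x_n)\ge\psi_{T^{-1}x_n}(t^m).0$. Therefore
\[
\liminf_n\tau(x_n)\ge\sup_m\ \psi_{T^{-1}z}(t^m).0 .
\]
The right-hand side is infinite, because $q_0$ lies in the last piece of $\bc_{T^{-1}z}$. Thus the function $\varepsilon$, equal to $2/\tau$ on $X\setminus Z$ and to $0$ on $Z$, is continuous.

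\subsubsection*{The embedding}
For $(x,u)\in X\times[-\frac12,\frac12]$ outside $Z\times\{0\}$, put
\[
\sigma(x,u)=\frac{1-2|u|}{|u|+\varepsilon(x)},\qquad
e(x,u)=\begin{cases}\Psi^{\sigma(x,u)}(\psi_{T^{-1}x})&\text{if }u\le0,\\ \Psi^{-\sigma(x,u)}(\psi_x)&\text{if }u\ge0.\end{cases}
\]
The two formulas agree at $u=0$, where $\sigma=\tau(x)/2$. Also $e(x,\frac12)=\psi_x=e(Tx,-\frac12)$. For $z\in Z$, put $e(z,0)=\eta_{\theta(z)}$. We obtain a map $e\colon\Sigma\to\Harm(\U)$ that is continuous outside $Z\times\{0\}$, and whose restriction to $Z\times\{0\}$ is continuous.

Let $(x_n,u_n)\notin Z\times\{0\}$ tend to $(z,0)$ with $z\in Z$. Then $\sigma_n=\sigma(x_n,u_n)\to\infty$. Suppose that $u_n\le0$, and work in $\bc_{T^{-1}x_n}$, where $q_0$ lies in the piece of slope $\theta(x_n)$. The point $y_n=\sigma_n$ equals $h(\hat q_0)+\sigma_n$. If $x_n\in Z$, this piece is the last one. If $x_n\notin Z$, then $\sigma_n\le\tau(x_n)/2$, so $y_n\le h(\hat q_1)-\sigma_n$.

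By Proposition \ref{prop:psi}~\eqref{K3}, in both cases $\kappa_n(y_n)$ lies in this piece for large $n$, and its distance to the links tends to infinity. Lemma \ref{lema:fixed} gives $e(x_n,u_n)\to\eta_{\theta(z)}$. When $u_n\ge0$, the same argument applies to the point $y_n=-\sigma_n$ in $\bc_{x_n}$. Hence $e$ is continuous.

Now consider a non-fixed orbit of the stopped flow. It contains a point $(x,\frac12)$, and its points with second coordinate $\frac12$ are the $(T^ix,\frac12)$ with $i\in I(x)$. Along this orbit, $e$ has the form $\Psi^s(\psi_x)$, where $s$ is continuous and increasing and takes the value $h(\hat q_i)$ at $(T^ix,\frac12)$. The parameter $s$ covers all of $\R$. Indeed, on a side where $I(x)$ is unbounded the points $h(\hat q_i)$ are unbounded, and on a side where it is bounded $\sigma$ tends to infinity.

By Lemma \ref{lema:rigid} and our description of isomorphisms, $e$ is injective on each such orbit, and sends distinct ones to distinct non-fixed $\Psi$-orbits. It sends the points of $Z\times\{0\}$ to distinct fixed points. So $e$ is an embedding. \qed

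\subsection{Proof of Theorem \ref{teo:A}}
We have seen that \eqref{A2} implies \eqref{A1}, and \eqref{A3} implies \eqref{A2} because $\U$ is amenable. Assume \eqref{A1}. Choose a continuous surjection $\nu$ from the Cantor set $\mathcal K$ onto $Y$, and let
\[
X=\{(x_i)\in\mathcal K^{\Z}:\nu(x_{i+1})=\Phi^1(\nu(x_i))\text{ for all }i\}.
\]
This space is compact and zero-dimensional. Let $T$ be the shift. The map $f_0(x)=\nu(x_0)$ is a continuous surjection $X\to Y$ with $f_0\circ T=\Phi^1\circ f_0$.

Let $Z$ be the preimage under $f_0$ of the fixed set of $\Phi$. It is closed and $T$-invariant. If $M\subseteq X$ is non-empty, closed and invariant, then $\Phi^{[0,1]}(f_0(M))$ is a subflow, so it contains a fixed point. That point lies in $f_0(M)$, and therefore $M$ meets $Z$. By Theorem \ref{teo:B}, the suspension flow stopped at $Z$ embeds in $\Harm(\U)$.

The formula $f(x,u)=\Phi^u(f_0(x))$ defines a continuous surjection $\Sigma\to Y$ that intertwines the suspension flow with $\Phi$. Since $Z$ is invariant, an orbit of the suspension flow either misses $Z\times\{0\}$, and is then an orbit of the stopped flow, or is sent by $f$ to a fixed point. So $f$ is a factor map from the stopped flow onto $(Y,\Phi)$. \qed

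\begin{proof}[Proof of Corollary \ref{cor:C}]
Apply Theorem \ref{teo:B} to a minimal homeomorphism of the Cantor set, with $Z$ a single point. Every orbit of the suspension that avoids the stop is recurrent and non-periodic, and so is its image in $\Harm(\U)$. By \cite[Corollary 14.4.2]{BMRT}, $\U\notin\cC$.
\end{proof}

\section{One-dimensional flows}\label{sec:dim1}

In this section $(Y,\Phi)$ is a flow with $\dim Y\le1$, whose fixed set $Z$ is finite and contains all minimal sets. In particular it has no periodic orbit outside $Z$. An orbit may now stay close to a fixed point for all time without being fixed. Links between different pieces cannot record such an orbit, so we will record it in the lengths of short links.

\subsection{A global cross-section}
The following is a variant of a standard construction, see \cite{BW}.

\begin{lema}\label{lema:section}
There is a zero-dimensional compact set $X$ with $Z\subseteq X\subseteq Y$ and the following properties, where $X^*=X\setminus Z$.
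\begin{enumerate}
\item The first return time $\rho\colon X^*\to(0,4]$ is well defined and continuous. The first return map $T$, extended by the identity on $Z$, is a homeomorphism of $X$.
\item The map $(x,u)\mapsto\Phi^{u\rho(x)}(x)$ induces a homeomorphism from $(X^*\times[0,1])/((x,1)\sim(Tx,0))$ onto $Y\setminus Z$.
\item Every non-empty closed $T$-invariant subset of $X$ meets $Z$.
\end{enumerate}
\end{lema}

\begin{proof}
By Whitney's theorem on local cross-sections \cite{Whitney}, each $y\notin Z$ lies in a compact set $S$ such that, for some $\epsilon\in(0,1)$, the flow maps $S\times[-\epsilon,\epsilon]$ homeomorphically onto a neighbourhood of $y$. Since $\dim(S\times[-\epsilon,\epsilon])=\dim S+1$ \cite{Hurewicz}, the set $S$ is zero-dimensional. After passing to a small clopen neighbourhood of $y$ in $S$ and decreasing $\epsilon$, the set $\Phi^{(-\epsilon,\epsilon)}(S)$ is open. Call such a set $S$ a \emph{section}. Clopen subsets of sections are sections.

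Choose a countable family of sections $S_n$, locally finite in $Y\setminus Z$, such that the open sets $\Phi^{(-1,1)}(S_n)$ cover $Y\setminus Z$. Inductively put $S_n'=S_n\setminus V_n$, where $V_n$ is clopen in $S_n$ and
\[
S_n\cap\bigcup_{m<n}S_m'\ \subseteq\ V_n\ \subseteq\ \bigcup_{m<n}\Phi^{(-1,1)}(S_m').
\]
The sections $S_n'$ are pairwise disjoint. Their union $X^*$ is closed in $Y\setminus Z$, and $\Phi^{(-2,2)}(X^*)=Y\setminus Z$.

Thus the first return times to $X^*$, forwards and backwards, are at most $4$. Near each of its points $X^*$ coincides with a section, so these times are locally bounded away from $0$. They are lower semicontinuous because $X^*$ is closed in $Y\setminus Z$, and upper semicontinuous because the flow boxes are open. This gives (i) on $X^*$, and (ii).

The set $X=X^*\cup Z$ is compact. It is zero-dimensional, being a countable union of closed zero-dimensional sets. Since return times are bounded, $T^{\pm1}$ are continuous at the points of $Z$. Finally, a non-empty closed $T$-invariant set missing $Z$ would sweep out a subflow missing $Z$.
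\end{proof}

\subsection{Proof of Theorem \ref{teo:C}}
Let $(X,T)$ be given by Lemma \ref{lema:section}, and $\ell$ by Lemma \ref{lema:ell}. Choose a locally constant function $\theta$ from $X$ to the set of slopes in $\Q(\sqrt2)$ that is injective on $Z$.

We also need a continuous function $\delta\colon X\to[0,1]$ that vanishes exactly on $Z$ and is injective on $X^*$, such that every non-empty sum of distinct values of $\delta|_{X^*}$ is transcendental. To construct it, take a Cantor set $D\subseteq[0,1]$ of algebraically independent numbers \cite{Mycielski}. The quotient $X/Z$ is compact, metrizable and zero-dimensional. So it embeds in $D-\min D$, and by homogeneity of the Cantor set we can send the class of $Z$ to $0$.

\subsubsection*{The configurations}
For $x\in X^*$, define a configuration $\bc_x$ with $I=\Z$ as follows.
\begin{itemize}
\item The piece containing $p_i$ has slope $\theta(T^ix)$.
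\item If $\theta(T^{i+1}x)=\theta(T^ix)$, link $i$ is short, of length $\delta(T^ix)$. Otherwise it joins two consecutive pieces.
\item The gaps are $\gamma_i=\ell(T^{i+1}x)$.
\end{itemize}
Then $\bc_{Tx}=\bc_x^+$. Write $\psi_x=\psi_{\bc_x}$ and $\tau(x)=\tau(\bc_x)$.

If $x_n\to x$ in $X^*$, then $\bc_{x_n}\to\bc_x$. Indeed, $\theta$ and $\ell$ are locally constant on $X^*$. So two of the points \eqref{eq:window} in the same piece differ by a locally constant element of $\Q(\sqrt2)$, plus or minus a sum of values $\delta(T^ix)$ over a locally constant finite set of indices. If this set is empty, the difference is locally constant. If not, the difference is transcendental, because $x$ is not periodic. It is then non-zero, and its sign is locally constant.

Every orbit of $T$ accumulates on $Z$, and $\theta\circ T=\theta$ near $Z$. So every $\bc_x$ has a short link. If an isomorphism $\bc_{x'}\to\bc_x$ shifts indices by $i$, comparing the lengths of a short link and of its image gives $x'=T^ix$. In particular $\bc_x$ has no non-trivial automorphism. By Lemmas \ref{lema:cont} and \ref{lema:tau}, both $\psi_x$ and $\tau(x)$ depend continuously on $x\in X^*$.

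\subsubsection*{The embedding}
Define $e\colon Y\to\Harm(\U)$ by
\[
e\big(\Phi^{u\rho(x)}(x)\big)=\Psi^{u\tau(x)}(\psi_x)\quad(x\in X^*,\ 0\le u\le1),\qquad e(z)=\eta_{\theta(z)}\quad(z\in Z).
\]
By \eqref{eq:tau} and Lemma \ref{lema:section}, this map is well defined, and it is continuous on $Y\setminus Z$.

Suppose that $\Phi^{u_n\rho(x_n)}(x_n)\to z\in Z$. Since $\rho\le4$, we have $T^ix_n\to z$ for every $i$. So for each fixed $m$ and all large $n$, the links of $\bc_{x_n}$ with $|i|\le m$ are short and lie in one piece of slope $\theta(z)$, and their lengths tend to $0$. The point $y_n=u_n\tau(x_n)$ satisfies $q_0\le\kappa_n(y_n)\le q_1$. As all gaps are at least $1$, Lemma \ref{lema:fixed} applies and gives $\Psi^{y_n}(\psi_{x_n})\to\eta_{\theta(z)}$. Hence $e$ is continuous.

In $\bc_x$ the points $q_i$ are unbounded in both directions, and so are the points $h(\hat q_i)$. Thus $e$ maps the $\Phi$-orbit of $x$ onto the $\Psi$-orbit of $\psi_x$, with an increasing change of time. By Lemma \ref{lema:rigid}, it is injective on this orbit, and distinct non-fixed orbits have distinct non-fixed images. It is also injective on $Z$. So $e$ is an embedding. \qed

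\end{document}
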